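\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}[1]{\textsf{#1}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{The Complexity of Semiclassical Dynamics:\\
Ehrenfest Times, Factoring and Quantum Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how hard it is to follow a coherent state under the semiclassical
Schr\"odinger equation. Up to a small multiple of $\ln(1/\hbar)$, known
approximations predict its position in a number of operations polynomial in
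$\ln(1/\hbar)$. We show that this time scale is the limit of every such method,
under standard assumptions of complexity theory. For one fixed, smooth,
compactly supported, time-independent potential, prediction at a fixed multiple
of $\ln(1/\hbar)$ is as hard as factoring integers. At times
$(\ln(1/\hbar))^{1+\epsilon}$ it is BQP-complete. Conversely, for every
efficiently computable Gevrey potential, we give a quantum algorithm whose cost is
linear in the time and polynomial in $\ln(1/\hbar)$.
\end{abstract}

\section{Introduction}

We study the computation of solutions of
\begin{equation}\label{pde}
i\hbar\,\partial_t\Psi=H\Psi,\qquad H=-\frac{\hbar^2}{2}\Delta+V(x),\qquad x\in\R^d,
\end{equation}
with coherent state initial conditions, when $V$ and $d$ are fixed and
$\hbar=2^{-n}$ is small.

A grid that resolves $\Psi$ has exponentially many points as a function of $n$.
The wave packet approximations of Hepp \cite{hepp} and Hagedorn \cite{hag} avoid
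the grid. They need one classical orbit, computed to $O(n)$ digits, so their cost
is polynomial in $n$. They remain valid up to a small multiple of
$\ln(1/\hbar)$, the Ehrenfest time scale \cite{CR}. For analytic potentials,
Hagedorn and Joye \cite{HJ} made them exponentially accurate on this scale.
The propagation of observables is controlled for comparable times \cite{BGP,BR}.

Hagedorn and Joye describe the aim of this subject as finding accurate and
computable approximations on the longest possible time intervals. They suggest
that coherent state expansions naturally end at the Ehrenfest time. But the
failure of one expansion does not exclude a better one. Tomsovic and Heller
\cite{TH} found numerically that sums over classical paths stay accurate much
longer. Rigorous results beyond the range of Gaussian expansions exist for
special classes of hyperbolic systems \cite{faure,schubert,taboada}. They concern
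accuracy rather than cost, and the number of paths grows exponentially with time.
This leaves the question whether some efficient approximation passes the
Ehrenfest time for general potentials.

Our results answer it as follows.\\
1.\quad There is a fixed potential for which predicting the position of a
coherent state at times $t\le 2n$ is as hard as factoring (Theorem \ref{factor}).
Unless factoring is easy, the Ehrenfest time is therefore the limit of efficient
semiclassical approximation, up to a constant factor.\\
2.\quad For the same potential and times $t\le n^{1+\epsilon}$, the problem is as
hard as arbitrary quantum computation (Theorem \ref{hard}).\\
3.\quad For every Gevrey potential that can be evaluated efficiently, a quantum
computer solves (\ref{pde}) with $(1+t)\,n^{C}$ gates (Theorem \ref{algo}).
So the problem in item 2 is BQP-complete.\\
4.\quad The lower bounds also hold for an analytic potential that satisfies the
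growth condition of \cite{HJ} (Theorem \ref{analytic}).

Our potential is built for the purpose, in dimension 21, and we make no claim
about typical potentials. Some complexity assumption is needed to conclude that no
efficient classical method exists, since BQP is contained in PSPACE.

To our knowledge, neither the lower bounds nor the upper bound were known.
Grid-based quantum algorithms \cite{zalka} have a cost that grows like a power of
$1/\hbar$ if the wave function is required. For observables on fixed time intervals
one can take time steps independent of $\hbar$ \cite{JLL,BF}. Hardness results for
ground states of Schr\"odinger operators \cite{ZLLW} let the dimension grow.
Closest in spirit is \cite{BCCK}, which factors integers by applying an
externally programmed sequence of gates to three oscillators and a qubit. In our
setting there is no external control. The instance enters only through $\hbar$,
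the center of the initial Gaussian and the final time.

We borrow several ideas. The coding of a tape by two real coordinates is due to
Moore \cite{moore}, and uncomputation to Bennett \cite{bennett}. Tao \cite{tao}
embedded general flows in potential wells by means of the Nash theorem. We need
a computable potential, so we replace that theorem by an explicit rotation
between two spheres. We hold the wave near the embedded manifold with a harmonic
potential, as in the theory of constrained motion \cite{FH}. Our intermediate
model is a continuous relative of the Forrelation problem \cite{AA}, and its
application to factoring follows Shor \cite{shor}. The quantum algorithm combines
the Herman--Kluk propagator \cite{HK,SR} with oblivious amplitude amplification
\cite{BCCKS}. See \cite{LL} for semiclassical algorithms and \cite{NC} for the
standard facts about quantum circuits.

\section{Coherent States and Classical Dynamics}

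We use the coherent states
\[
\varphi_{a,\eta}(x)=(\pi\hbar)^{-d/4}
\exp\{-|x-a|^2/(2\hbar)+i\langle\eta,x-a\rangle/\hbar\}.
\]
Throughout, $\Psi(t)$ solves (\ref{pde}) with $\Psi(0)=\varphi_{a,\eta}$. The
classical equations are
\begin{equation}\label{newton}
\dot a=\eta,\quad \dot\eta=-\nabla V(a),\quad \dot A=iB,\quad
\dot B=iV^{(2)}(a)A,\quad \dot S=\eta^2/2-V(a),
\end{equation}
with $A(0)=B(0)=I$ and $S(0)=0$. The associated Gaussian is
\begin{equation}\label{gauss}
\frac{e^{iS/\hbar}}{(\pi\hbar)^{d/4}(\det A)^{1/2}}
\exp\{-\langle x-a,BA^{-1}(x-a)\rangle/(2\hbar)+i\langle\eta,x-a\rangle/\hbar\}.
\end{equation}
It equals $\Psi(t)$ if $V$ is quadratic. If $V$ has bounded derivatives, it differs
from $\Psi(t)$ by at most $C\hbar^{1/2}e^{Ct}$ in norm, and $\|A(t)\|\le Ce^{Ct}$
\cite{hag,CR}.

\medskip\noindent{\bf Definition}\quad
A real potential $V$ is {\em admissible} if there are $C$ and $s\ge1$ such that
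$|D^jV|\le C^{|j|+1}(j!)^s$ on $\R^d$ for all multi-indices $j$, and if $V$ can be
evaluated at a rational point to $N$ digits in time polynomial in $N$ and the
length of the point.

\begin{lemma}\label{flow}
Let $V$ be admissible. The classical flow, its Jacobian matrix and its action
can be computed to $N$ digits in time polynomial in $N$, $|t|$, $|\eta|$ and the
length of the input.
\end{lemma}

\pf On a ball of radius $R=cN^{-s}$, the Taylor polynomial of degree $N$
approximates $V$ in $C^2$ within $C2^{-N}$. Its derivatives of order at most two
are bounded on the complex ball of that radius. Its polynomially many coefficients
can be found by finite differences from values of $V$ with polynomially many
digits. By energy conservation the speed is at most $C(1+|\eta|)$. On a time step of length
$cR/(1+|\eta|)$, the equations with this polynomial potential are therefore solved by
geometrically convergent power series. Errors grow at most like $e^{C|t|}$, which
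costs $O(|t|)$ extra digits.\ep

We fix a step function $\beta$ by
\[
\beta(s)=\frac{f(s-\frac14)}{f(s-\frac14)+f(\frac34-s)},\qquad
f(s)=e^{-1/s}\ \ (s>0),\qquad f(s)=0\ \ (s\le0).
\]
It vanishes for $s\le1/4$, equals 1 for $s\ge3/4$, and satisfies
$\beta(s)+\beta(1-s)=1$. It is of Gevrey class 2.

\section{The Main Results}

We only try to predict on which side of a fixed slab the particle lies. Put
\[
\mathcal O(t)=\int\beta(x_1)\,|\Psi(x,t)|^2\,dx.
\]
Given $V$ and a function $t_*(n)$, we consider the following promise problem.

\medskip\noindent{\bf Problem $\mathcal P(V,t_*)$}\quad
{\em The input is $n$, in unary, and $a$, $\eta$, $t$, with at most $10n$ binary
digits after the point, such that $|a|\le n^3$, $|\eta|\le1$ and $0\le t\le t_*(n)$.
With $\hbar=2^{-n}$, decide whether $\mathcal O(t)\ge2/3$ or $\mathcal O(t)\le1/3$,
given that one of these holds.}

\medskip
For short times the problem is easy. We record this known fact for comparison.
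It follows from Lemma \ref{flow} and the estimate for (\ref{gauss}), which give
$\mathcal O(t)=\beta(a_1(t))+O(\hbar^{1/2}e^{Ct})$.

\begin{theorem}\label{easy}
For each admissible $V$ there is $T'>0$ such that, for large $n$ and $t\le T'n$,
one can compute $\mathcal O(t)$ within $\hbar^{1/4}$ in classical time polynomial in $n$.
\end{theorem}

Our first result shows what happens when the constant $T'$ is increased.

\begin{theorem}\label{factor}
There is an admissible potential $V\in C_0^\infty(\R^{21})$ such that integer
factoring reduces to $\mathcal P(V,2n)$ in randomized polynomial time.
\end{theorem}

Slightly later, the same potential performs any quantum computation. Here BQP is
the class of promise problems that a quantum computer decides with bounded error
in polynomial time.

\begin{theorem}\label{hard}
For the potential of Theorem \ref{factor} and every $\epsilon>0$, each problem
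in BQP reduces to $\mathcal P(V,n^{1+\epsilon})$ in deterministic polynomial time.
\end{theorem}

In both reductions $|a|\le1$. Next, we give the matching upper bound. It requires
no assumption on the classical dynamics.

\begin{theorem}\label{algo}
Let $V$ be admissible on $\R^d$. There is $C$ with the following property. For
inputs as above with $0\le t\le1/\hbar$, one can construct, in classical time
$(1+t)n^C$, a quantum circuit with at most $(1+t)n^C$ gates. The component of its
output in which all ancillas are zero is within $C(1+t)\hbar$, in norm, of the vector of
samples of $\Psi(t)$ on a grid that resolves $\Psi(t)$.
\end{theorem}

The grid and the normalization of the samples are specified in Section
\ref{algosec}. Measuring the output estimates $\mathcal O(t)$, so we obtain:

\begin{corollary}
For every admissible $V$ and every $\epsilon>0$, the problem
$\mathcal P(V,n^{1+\epsilon})$ is in BQP. For the potential of Theorem
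\ref{factor} it is BQP-complete.
\end{corollary}

Finally, the lower bounds do not depend on a failure of analyticity.

\begin{theorem}\label{analytic}
Theorems \ref{factor} and \ref{hard} also hold for an admissible potential on
$\R^{22}$ that is analytic in a strip $|\mathrm{Im}\,z_j|\le\delta$ and
satisfies $|V(z)|\le Me^{\tau|z|}$ there, for some positive $\delta$, $M$, $\tau$.
\end{theorem}

\noindent{\bf Remark:}\quad In Theorem \ref{analytic} one coordinate of $a$ has size
$n^3$. We do not know whether hardness holds for potentials that are bounded in a strip.

\medskip
Section \ref{algosec} contains the proof of Theorem \ref{algo}. Sections
\ref{expsec}--\ref{potsec} prepare the proofs of Theorems \ref{factor} and
\ref{hard}, which are completed in Section \ref{propsec}. Section \ref{ansec}
contains the proof of Theorem \ref{analytic}.

\section{A Quantum Algorithm}\label{algosec}

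We implement $U=e^{-i\tau H/\hbar}$ for a small step $\tau\le\tau_0$, where $\tau_0$ is
independent of $\hbar$. We choose $\tau$ so that $t/\tau$ is an integer of size
$O(1+t)$.

Write $z=(q,p)$. Let $\Phi(z)=(q_\tau,p_\tau)$ be the classical flow at time
$\tau$ and $S_\tau(z)$ its action. The transform
$\cT\psi(z)=(2\pi\hbar)^{-d/2}\langle\varphi_z,\psi\rangle$ is an isometry into
$L^2(\R^{2d})$, and $\cK f=f\circ\Phi^{-1}$ is unitary. Put
\[
b=e^{iS_\tau/\hbar}\Bigl(2^{-d}\det\bigl(\partial_qq_\tau+\partial_pp_\tau
+i\partial_qp_\tau-i\partial_pq_\tau\bigr)\Bigr)^{1/2},
\]
with the root chosen continuously from $\tau=0$. Swart and Rousse \cite{SR} proved
that if all derivatives of $V$ of order at least two are bounded, then
\begin{equation}\label{hk}
\|U-\cT^*\cK\,b\,\cT\|\le C\hbar\qquad\text{for }|\tau|\le1.
\end{equation}

The flow does not permute the points of a grid, so we first replace $\cK$ by
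shears. Let $\gamma_\sigma(\zeta)=(\pi\sigma^2)^{-d/2}e^{-|\zeta|^2/2\sigma^2}$ on
$\R^{2d}$. Starting from $f(z)\gamma_\sigma(\zeta)$, make the changes of variable
\[
z'=\zeta+\Phi(z),\qquad \zeta'=\Phi^{-1}(z')-z,
\]
and take the inner product with $\gamma_\sigma(\zeta')$. Call the resulting
function of $z'$ by the name $\cK_\sigma f$. Explicitly,
\[
\cK_\sigma f(z')=\int f(\Phi^{-1}z'-\zeta')\,\gamma_\sigma(\zeta')\,
\gamma_\sigma\bigl(z'-\Phi(\Phi^{-1}z'-\zeta')\bigr)\,d\zeta'.
\]
The first and second derivatives of $\Phi$ are bounded, and $\det D\Phi=1$. The
weight in this integral is bounded by $C\sigma^{-2d}e^{-|\zeta'|^2/2\sigma^2}$.
Its integral is $\omega(\Phi^{-1}z')+O(\sigma)$, where
\[
\omega=\det\bigl(\tfrac12(I+D\Phi^tD\Phi)\bigr)^{-1/2}.
\]
The adjoint has the same form with $\Phi$ and $\Phi^{-1}$ exchanged. Hence
\begin{equation}\label{ksig}
\|\cK_\sigma f-\cK\omega f\|+\|\cK_\sigma^*f-\omega\cK^*f\|\le C\sigma\|f\|_{H^1}.
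\end{equation}
We fix $\tau_0$ so small that $|b|\le2\omega$, and set
$\mathcal A=\cT^*\cK_\sigma\,(b/2\omega)\,\cT$.

Call a family of functions {\em regular} if each Schwartz seminorm is bounded by
a power of $1/\hbar$. The functions $\Psi(t')$ with $t'\le1/\hbar$ are regular.
Indeed, the norms $\|H^j\Psi\|$ are conserved, and the moments are controlled
inductively by $[H,x]=-\hbar^2\nabla$. If $\sigma$ is a large fixed power of $\hbar$,
then (\ref{hk}) and (\ref{ksig}) give
\begin{equation}\label{half}
\mathcal A\Psi(t')=\tfrac12\Psi(t'+\tau)+O(\hbar),\qquad
\mathcal A^*\Psi(t'+\tau)=\tfrac12\Psi(t')+O(\hbar).
\end{equation}

With $E=\eta^2/2+V(a)$ we have $\|(H-E)^2\Psi(t')\|=\|(H-E)^2\Psi(0)\|\le C\hbar$.
The operator $H-E$ is semiclassically elliptic at large momenta. So the norm of
$\cT\Psi(t')$ on $\{|p|\ge P\}$ is $O(\hbar)$, for a constant $P$. We may therefore
multiply $b/2\omega$, and the functions $\Phi^{\pm1}$ in the two shears, by fixed
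smooth cutoffs in $p$ without affecting (\ref{half}). By Lemma \ref{flow}, all these
functions can then be evaluated to $O(n)$ digits in time $n^C$.

Now $\mathcal A$ is a product of a fixed number of operations of three kinds:\\
(i) adjoining a Gaussian in new variables, or the adjoint of this;\\
(ii) a partial $\hbar$-Fourier transform or its inverse;\\
(iii) multiplication by a smooth, efficiently computable function of modulus at
most 1.\\
To see this, note that a shear is a multiplication conjugated by a partial
Fourier transform. Also, $\cT$ is obtained by adjoining $\varphi_{0,0}(y)$ to
$\psi(x)$, shearing $x$ to $q=x-y$, and Fourier transforming in $y$. All the
operations preserve regularity.

We use a centered grid with $M=2^{C_1n}$ points per axis and spacing
$h=(2\pi\hbar/M)^{1/2}$. For a function of $r$ variables, $\mathcal Jf$ denotes its
vector of samples times $h^{r/2}$. By Poisson summation, each of the following holds
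up to $h$ times a fixed Schwartz seminorm: $\mathcal J$ preserves norms, it
intertwines (ii) with the discrete Fourier transform, and it intertwines (i) with
its discrete version. It commutes exactly with (iii). For large $C_1$, the
relations (\ref{half}) thus hold for the discretized operator $\mathsf A$ and the
vectors $\mathcal J\Psi$.

Sampled Gaussians can be prepared \cite{KW}, and discrete Fourier transforms
performed, with $n^C$ gates and error $\hbar^2$. An operation (iii) is a
controlled rotation of one extra qubit. So there is a circuit $\mathsf W$ with
$n^C$ gates such that $\Pi\mathsf W\Pi=\mathsf A$, up to $O(\hbar^2)$, where $\Pi$
projects on zero ancillas. With $\mathsf R=1-2\Pi$, we have the identity \cite{BCCKS}
\[
-\Pi\,\mathsf W\mathsf R\mathsf W^*\mathsf R\mathsf W\,\Pi
=3\,\Pi\mathsf W\Pi-4\,\Pi\mathsf W\Pi\mathsf W^*\Pi\mathsf W\Pi.
\]
By (\ref{half}), this contraction maps $\mathcal J\Psi(t')$ to
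$(\frac32-\frac12)\mathcal J\Psi(t'+\tau)+O(\hbar)$. We prepare
$\mathcal J\Psi(0)$ and apply the circuit $t/\tau$ times, with new ancillas each
time. The errors add, which proves Theorem \ref{algo}.\ep

\section{Fourier Experiments}\label{expsec}

We next reduce both computational problems to a model on $L^2(\R)$ that does
not contain $\hbar$. Let $\cF$ be the unitary Fourier transform, and let
$g_L(q)=(\pi L^2)^{-1/4}e^{-q^2/2L^2}$.

\medskip\noindent{\bf Definition}\quad
An {\em experiment of size $m$} consists of $k\le m$ smooth real functions
$F_1,\dots,F_k$, with $|F_j^{(r)}|\le2^m$ for $1\le r\le4$, and a {\em test}, which
assigns a bit to each rational number. We consider families in which the $F_j$ and
the test are computable in time polynomial in $m$ and the number of digits. Put
\begin{equation}\label{fout}
f_{\rm out}=\cF e^{iF_k}\cdots\cF e^{iF_1}g_L.
\end{equation}
The experiment {\em yields} a bit if, for every $L\ge2^m$, there is a set $Y$ with
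$\int_Y|f_{\rm out}|^2\ge0.99$ such that the test returns this bit at all rationals
within $2^{-m}$ of $Y$.

\medskip
For $L\ge2^m$, the function $g_L$ is within $o(1)$ of a unit vector $g$ whose Fourier
transform is supported in $|p|\le2^{-m/2}$. We always take $m$ large.

\begin{lemma}\label{bqpexp}
For each problem in BQP, one can construct in polynomial time, from an instance,
an experiment that yields the answer.
\end{lemma}

\pf Take a circuit that starts from the zero state and gives the answer in qubit 0
with error probability at most $10^{-3}$. We may assume that it consists of
Hadamard gates and diagonal gates on at most two qubits.

The vectors $|l\rangle=e^{ilq}g$, $l\in\Z$, are orthonormal. We regard the binary
digits of $l$ as qubits, using the 2-adic expansion if $l<0$. A diagonal gate
$|l\rangle\mapsto e^{i\vartheta(l)}|l\rangle$ equals $\cF^{-1}e^{iG}\cF$, where
\[
G(p)=\vartheta(l)+(\vartheta(l+1)-\vartheta(l))\,\beta(p-l)\qquad\text{for }l\le p\le l+1.
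\]
Let $X_j$ and $Z_j$ be the Pauli operators of digit $j$. Multiplication by
$Y_j=\cos(2^jq)$ sends $|l\rangle$ to $\frac12(|l+2^j\rangle+|l-2^j\rangle)$. One of
these two terms is $\frac12X_j|l\rangle$, and in the other, digit $j+1$ has changed.
So $X_j=Y_j+Z_{j+1}Y_jZ_{j+1}$, and
\[
\bigl(e^{-i\pi Y_j/4r}Z_{j+1}e^{-i\pi Y_j/4r}Z_{j+1}\bigr)^r=e^{-i\pi X_j/4}+O(1/r).
\]
Multiplying $e^{-i\pi X_j/4}$ on both sides by $\mathrm{diag}(1,i)$ gives the
Hadamard gate. With $r$ polynomially large, we reproduce the circuit within
$10^{-2}$. We then apply $\cF$, and let the test return the parity of the nearest
integer. Since $\cF^{-1}=\cF^3$, the product has the form (\ref{fout}), with some
$F_j$ equal to zero. A polynomially large $m$ satisfies all the bounds.\ep

\begin{lemma}\label{shorexp}
Let $y$ be a unit modulo $N<2^{m_0}$, of order $r$. Given $N$, $y$ and $i$, one
can construct in randomized polynomial time an experiment with $k=1$ that, with
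probability at least $0.9$, yields the $i$th binary digit of $r$.
\end{lemma}

\pf Take $m=6m_0$. Choose a random linear form $\lambda$ on $\mathbb F_2^{m_0}$, and set
$h_l=(-1)^{\lambda(y^l\bmod N)}$. This sequence has period $r$, and
$h_0,\dots,h_{r-1}$ are uncorrelated, in the sense that $\mathbb E\,h_lh_{l'}=\delta_{ll'}$.
Let $h(q)=h_{\lfloor q\rfloor}$. Let $F_1$ take the values 0 and $\pi$, with
$e^{iF_1}=h$, except on intervals of length $10^{-8}$ next to the integers, where
we interpolate with $\beta$. Then $\|e^{iF_1}g_L-hg\|\le10^{-3}$.

Write $h=\sum_jc_je^{2\pi ijq/r}$. The function $\cF(hg)$ consists of disjoint peaks
of mass $|c_j|^2$ within $2^{-m/2}$ of the points $2\pi j/r$. By Parseval's identity,
\[
\sum_{j\equiv j_0\bmod r}|c_j|^2=\Bigl|\frac1r\sum_{l=0}^{r-1}h_le^{-2\pi ilj_0/r}\Bigr|^2,
\]
and the expectation of this is $1/r$. Let $K=10^4m_0$. The expected mass of those
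$j$ for which $\gcd(j,r)$ has a prime factor larger than $K$ is at most
$m_0/K=10^{-4}$. With probability $0.9$, this mass is at most $10^{-3}$.

At any other peak the test finds $r$ as follows. Continued fractions give the
denominator $r'=r/\gcd(j,r)$. The number $r'(K!)^{m_0}$ is a multiple of $r$, and the
quotient has only prime factors up to $K$. We remove such factors for as long as the
corresponding power of $y$ remains 1, and arrive at $r$. The test returns its
$i$th digit. Finally, $(10^{-3/2}+10^{-3})^2<0.01$.\ep

Majority votes then determine $r$, and factoring reduces to order finding \cite{shor}.

\section{A Reversible Machine}\label{machsec}

In this section we define one injective map that carries out the classical part of
every experiment. It acts on points $(z,w)\in\R^8\times\R$, where
\[
z=(\xi,\xi',\alpha,\alpha',c,c',v,\gamma).
\]
The pair $(\xi,\xi')$ is a data tape, $(\alpha,\alpha')$ is a program tape, and
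$(c,c')$ is a counter. The coordinate $v$ is a pointer, and $\gamma\in[0,1]$ is a
coupling constant that never changes. The wave function of the experiment will
depend on $w$.

A two-sided tape $(b_j)$ over the alphabet $\{0,1/Q,\dots,1\}$ is coded by
\[
\xi=\sum_{j\ge0}b_j(8Q)^{-j},\qquad \xi'=\sum_{j\ge0}b_{-1-j}(8Q)^{-j}.
\]
The codes form a Cantor set, on which each $b_j$ is locally constant. The shift is
$(\xi,\xi')\mapsto(8Q(\xi-b_0),\,b_0+\xi'/8Q)$. The data tape has $Q=1$, so
$\xi\in b_0+[0,1/7]$.

We use the following operations on $(\xi,\xi',v,w)$, and their inverses:
\begin{center}
\begin{tabular}{ll}
\op{shift} & shift the data tape;\\
\op{gate} & apply a given permutation of $\{0,1\}^3$ to $(b_0,b_1,b_2)$;\\
\op{double} & $v\mapsto2v$;\\
\op{sharpen} & $v\mapsto2v/\sqrt{1+3v^2}$;\\
\op{sign} & flip $b_0$ if $v\ge1/2$, do nothing if $v\le-1/2$;\\
\op{center} & $v\mapsto v+\frac12-b_0$;\\
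\op{read} & $v\mapsto v+w$;\\
\op{grow} & $w\mapsto2w$;\\
\op{kick} & do nothing.
\end{tabular}
\end{center}
Each is defined for all data tapes, $|v|\le1$ and $|w|\le1$, except that \op{sign}
also requires $|v|\ge1/2$. Each is injective. A \op{kick} will produce a phase
when $b_0=1$, and we then call it effective.

An instruction is an operation marked either {\em single} or {\em repeated}.
The program alphabet consists of the instructions and a start symbol. The map
$\Lambda$ looks at the instruction in cell 0 of the program, and acts as follows.\\
(i) If it is single, $c\in[0,\frac12]$ and $c'=1$: apply the operation and shift
the program.\\
(ii) If it is repeated, $c\in[0,\frac12]$ and $c'\in[0,1]$: apply the operation and
$(c,c')\mapsto(2c,c'/2)$.\\
(iii) If it is repeated, $c=1$ and $c'\in[0,\frac12]$: exchange $c$ and $c'$, and shift
the program.

The domain of $\Lambda$ is $K\times[-1,1]$, with $K\subset\R^8$ compact. The map is
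injective. Indeed, the image has $c'\le1/2$ in case (ii) and $c'=1$ otherwise, and in
the latter case cell $-1$ records the instruction. The same formulas extend
$\Lambda$ to an analytic local diffeomorphism near its domain. By compactness,
it is a diffeomorphism on a neighborhood of the domain. We write
\[
\Lambda(z,w)=(z',\mu w),
\]
where $\mu\in\{\frac12,1,2\}$ is a locally constant function of $z$. The point
$z'$ depends on $w$ only for \op{read} and its inverse. Both $|z|$ and $|z'|$ are
less than 10.

Let $K_0\subset K$ be the set where $c'=1$ and cell $-1$ of the program holds the start
symbol. No $z'$ lies in $K_0$.

Let $\rho=2^{-T}$ with $T$ a positive integer. If the counter is $(\rho,1)$, a
repeated instruction takes $T+1$ steps, applies its operation $T$ times, and
restores the counter. Its effect on nearby counters is
$(c,c')\mapsto(\rho c',c/\rho)$. This map is an involution, so we have the following fact:
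\begin{equation}\label{counter}
\begin{array}{l}\text{along any run, the linear map of the counter and its inverse}\\
\text{have norm at most }1/\rho.\end{array}
\end{equation}

We need one subroutine. Fix an integer $b$, and divide $(-1,1)$ into
$2^{3b}$ equal cells. A {\em reading} consists of four parts.\\
(a) Execute \op{read}, then repeated \op{double} three times. The pointer becomes
$v^*=\rho^{-3}(v+w)$.\\
(b) Execute $3b$ times the sequence
$\op{sharpen}^{5b+1}$, \op{sign}, $\op{sharpen}^{-5b-1}$, \op{center}, \op{double},
\op{shift}.\\
(c) Run a reversible circuit on the data tape that computes an integer $l$, in unary,
from the digits found in (b). Execute \op{kick} at each position of this unary field.\\
(d) Undo all previous operations in reverse order, omitting the kicks.

\begin{lemma}\label{reading}
Suppose the data tape is blank, $v^*\in(-1,1)$, and $v^*$ is at least $2^{-5b-1}$ away
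from the endpoints of its cell. Then the reading is defined, part (b) writes down the
index of that cell, there are $l$ effective kicks, and $(\xi,\xi',v,w)$ is restored.
\end{lemma}

\pf The $r$th iterate of \op{sharpen} is $2^rv/\sqrt{1+(4^r-1)v^2}$. Its modulus
exceeds $0.7$ if $2^r|v|\ge1$. So one pass of (b) records the sign of $v$ and replaces
$v$ by $2v-\mathrm{sgn}\,v$. This generates the binary digits of the cell. The
assumption ensures $|v|\ge2^{-5b-1}$ at the start of each pass. The other claims are
immediate.\ep

Shifts and gates implement any Boolean circuit reversibly, with polynomial
overhead \cite{bennett}. So $l$ may be any efficiently computable, polynomially
bounded function of the cell.

\section{Construction of the Potential}\label{potsec}

We embed the suspension of $\Lambda$ in Euclidean space in such a way that its flow
is a gradient flow, up to $O(w^2)$. Write $\R^{21}=\R^9\times\R^9\times\R^2\times\R$.
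Put
\[
e(z)=\bigl(z,\sqrt{100-|z|^2}\bigr),\qquad o(s)=(\cos2\pi s,\sin2\pi s),
\]
\[
\kappa(s)=\bigl(1+(\mu^{-2}-1)\beta(3s)\bigr)^{-1/2},\quad
\vartheta_1=\tfrac\pi2\beta(3s-1),\quad \vartheta_2=\tfrac\pi2\beta(3s-2).
\]
For $z$ near $K$, $w$ near $[-1,1]$ and $-\frac1{20}<s<\frac{21}{20}$, define
\begin{equation}\label{embed}
E(s,z,w)=\bigl(\cos\vartheta_1\,e(z)+\sin\vartheta_2\,e(z'),\
\sin\vartheta_1\cos\vartheta_2\,e(z'),\ o(s),\ \kappa(s)w\bigr).
\end{equation}
Thus, as $s$ goes from 0 to 1, we rescale $w$, rotate $(e(z),0)$ into $(0,e(z'))$, and
rotate that into $(e(z'),0)$. Near $s=0$ we have $E=(e(z),0,o(s),w)$. Near $s=1$ we
have the same expression evaluated at $\Lambda(z,w)$.

The map $E$ is an immersion, and is injective apart from this identification. The
third component determines $s$ modulo 1. While $\vartheta_1<\pi/2$, the first
component determines $z$, and then the last determines $w$. Afterwards
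$\kappa=\mu$, and $E$ determines $\Lambda(z,w)$. We call the pieces of
(\ref{embed}) that belong to the different branches of $\Lambda$ {\em ribbons}.

We attach an entrance ribbon. For $z$ near $K_0$ and $-4<s<\frac1{20}$, it is given by
\[
E=\bigl(r_0(s)e(z),\ 0,\ \beta(s+2)o(s),\ w\bigr),\qquad r_0(s)=e^s+(1-e^s)\beta(s+1).
\]
On it we put $\kappa=1$. For $s<-1/4$, the function $r_0$ is strictly increasing and less than 1,
so this part is disjoint from (\ref{embed}). For $s\ge-1/4$ we have
$E=(e(z),0,o(s),w)$. As no $z'$ lies in $K_0$, this meets (\ref{embed}) only near
$s=0$, where the two formulas agree. For $s<-2$ the entrance lies in the flat piece
$\{(x',0,0,w):|x'|<10e^{-2}\}$, which we also attach.

After a slight shrinking of the parameter domains, the closures of different pieces
meet only where the pieces are open subsets of a common manifold. So the union is an
embedded manifold $N$ of dimension 10. Let $N_c\subset N$ be the compact set given
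by $|w|\le1$ and one of the following: $z\in K$ and $0\le s\le1$; $z\in K_0$ and $-3\le s\le0$;
or $|x'|\le1$.

The reason for using spheres is that $|e|=10$ implies $e\cdot de=0$. Hence, on every
ribbon,
\[
\partial_sE\cdot dE=m_0(s)\,ds+\kappa'w\,d(\kappa w),
\]
where $m_0>0$ depends only on $s$. In (\ref{embed}), for example,
$m_0=4\pi^2+100(\vartheta_1'^2+\vartheta_2'^2)$. Define
\[
\Sigma=\int m_0(s)\,ds+\tfrac12\kappa\kappa'w^2.
\]
On the flat piece we take $\Sigma=|x'|^2/2$, which agrees with this formula. The
function $\Sigma$ increases by a constant on each turn, so $d\Sigma$ is well
defined on $N$. We have $d\Sigma=\partial_sE\cdot dE+O(w^2)\,ds$, and therefore
\begin{equation}\label{grad}
\nabla_N\Sigma=\partial_s+O(w^2)\nabla_Ns.
\end{equation}
Let $W=-\gamma^4\beta'(s)$ on the ribbons of effective kicks, and $W=0$ elsewhere.

In a tubular neighborhood of $N_c$, let $\pi$ be the nearest point projection to $N$,
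and put $r=|x-\pi(x)|$. A tilde denotes composition with $\pi$. We define
\begin{equation}\label{pot}
V=\tfrac12r^2-\tfrac12|\nabla\tilde\Sigma|^2+\tilde W
\end{equation}
near $N_c$, and multiply by a cutoff supported in the tubular neighborhood.

This potential is admissible. We can build the cutoff from finitely many copies of
$\beta$ with rational parameters. Gevrey classes are stable under composition and
under the implicit function theorem \cite{komatsu}, so $V$ is of class 2. All the
formulas are explicit except that for $\pi$. That map is computed by Newton's method
from a fixed finite table of starting points.

We now reduce (\ref{pde}) to an equation on $N$. On a ribbon, let $j\,ds\,dz\,dw$
be the Riemannian volume. Let $G=(\pi\hbar)^{-11/4}e^{-r^2/2\hbar}$, cut off at a
small fixed value of $r$. For $u(t,s,z,w)$ supported close to $N_c$ and in
$|w|\le1/2$, set
\[
\Psi[u]=e^{i\tilde\Sigma/\hbar-11it/2}\,G\,\tilde U,\qquad U=j^{-1/2}u,
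\]
and
\[
\mathcal M=\partial_t+\partial_s-\frac{i\hbar}{2\kappa(s)^2}\,\partial_w^2+\frac i\hbar W.
\]
Let $\mathcal D$ consist of $\partial_s$, the $\partial_{z_i}$, and $w\partial_w$. On
the ribbons of \op{read} and its inverse, we replace $w\partial_w$ by $\partial_w$.

\begin{lemma}\label{reduce}
We have $\|\Psi[u]\|=(1+O(\hbar^{1/2}))\|u\|$, and
\begin{align*}
\hbar^{-1}\|(i\hbar\partial_t-H)\Psi[u]\|\le C\Bigl(&\|\mathcal Mu\|
+\|(\hbar^{1/2}+|w|)u\|\\
&+\sum_{D\in\mathcal D}\|(\hbar^{1/2}+w^2)Du\|
+\hbar\sum_{D,D'\in\mathcal D}\|DD'u\|\Bigr).
\end{align*}
\end{lemma}

\pf On each normal fiber, $G$ has norm 1 up to an exponentially small error, and $rG$ has
norm $O(\hbar^{1/2})$. This gives the first claim.

The gradient of $r$ is orthogonal to the gradient of any function composed with
$\pi$. Also $\Delta(r^2/2)=11+O(r)$, so
\[
\tfrac{\hbar^2}2\Delta G-\tfrac12r^2G+\tfrac{11\hbar}2G=O(\hbar r)\,G.
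\]
The cutoff in $G$ contributes only $O(e^{-c/\hbar})\|u\|$. By (\ref{pot}), the
residual is therefore $i\hbar e^{i\tilde\Sigma/\hbar-11it/2}G$ times
\begin{equation}\label{resid}
\Bigl(\partial_t+\nabla\tilde\Sigma\cdot\nabla+\tfrac12\Delta\tilde\Sigma
-\tfrac{i\hbar}2\Delta+\tfrac i\hbar\tilde W+O(r)\Bigr)\tilde U.
\end{equation}
On $N$ we have $\Delta\tilde\Sigma=\Delta_N\Sigma$. So (\ref{grad}) gives
$\Delta\tilde\Sigma=\partial_s\ln j+O(|w|+r)$. We also have
$(\partial_s+\frac12\partial_s\ln j)U=j^{-1/2}\partial_su$.

On a ribbon of \op{read} or its inverse, $\mathcal D$ spans the tangent space, and
$\nabla\tilde\Sigma\cdot\nabla\tilde U=\partial_sU+O(r)\mathcal DU$. Both
$\Delta\tilde U$ and $\partial_w^2U$ are bounded by the terms $DU$ and $DD'U$. The
estimate follows.

Every other ribbon is locally a product of a submanifold of $\R^{20}$ with the axis of
$x_{21}=\kappa w$. The projection $\pi$ leaves $x_{21}$ fixed, and $j$ does not depend on
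$w$. Moreover, $\Sigma=\int m_0\,ds+\frac12(\kappa'/\kappa)x_{21}^2$. Derivatives of
$\tilde U$ in the first twenty variables involve only fields in $\mathcal D$, while
$\partial_{x_{21}}=\kappa^{-1}\partial_w$. Hence
\[
\nabla\tilde\Sigma\cdot\nabla\tilde U=\partial_sU+O(r+w^2)\mathcal DU,\qquad
\Delta\tilde U=\kappa^{-2}\partial_w^2U+O(\mathcal DU)+O(\mathcal D^2U).
\]
Substitution in (\ref{resid}) completes the proof.\ep

When a packet passes from one ribbon to the next, $u$ is pushed forward by $\Lambda$ as a
half-density. This operation is unitary. We follow the branch of $\Sigma$ continuously, so
$\Psi[u]$ is unchanged.

\section{Propagation Through the Machine}\label{propsec}

Consider a family of experiments. We show that the solution of (\ref{pde}) performs
them. The coordinate $w$ alternates between two scales. At the larger one the machine
can read it. At the scale $\hbar^{1/2}$ it disperses, and this produces the Fourier
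transforms.

\medskip\noindent{\bf The instance.}\quad
For an experiment of size $m$, and a large fixed integer $I$, put
\[
b=m^3,\quad T=m^I,\quad \rho=2^{-T},\quad n=12T+2b,\quad
\theta=\frac{2\pi}{10^4m},\quad t_0=\lceil2T\ln2\rceil.
\]
Thus $\hbar^{1/2}=2^{-b}\rho^6$. The program has three parts.\\
1. {\em Preparation}: repeated \op{grow} three times, then single \op{grow} $m$ times.\\
2. For $j=1,\dots,k$: a {\em reading}, followed by a {\em dispersion}. The latter
consists of repeated $\op{grow}^{-1}$ three times, then repeated \op{grow} three times.\\
3. Parts (a) and (b) of a reading, followed by a circuit that puts the result of the
test in the data cell $b_0$.

We specify the circuits below. The number of instructions will be bounded by a
polynomial in $m$ that does not depend on $I$. We take $I$ larger than its degree, and $I>3$.
We write $X\lesssim Y$ if $X\le\rho^{-o(1)}Y$ as $m\to\infty$. Powers of $T$ and of $2^b$
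are $\lesssim1$. So is a constant raised to the number of instructions.

Let $z_0\in K_0$ consist of a blank data tape, this program, the counter $(\rho,1)$, the
pointer $v=0$, and $\gamma=(\hbar\theta)^{1/4}$. We take
\begin{equation}\label{data}
a=\eta=e^{-t_0}(e(z_0),0,0,0).
\end{equation}
Rounding to $4n$ digits changes the initial state by $o(1)$, so we ignore it. The final
time is $t_0$ plus the number of steps of the machine. There are $12k+6$ repeated
instructions, so the final time is at most
\begin{equation}\label{time}
(12k+8)T\le2kn.
\end{equation}
From now on we shift the time so that the initial time is $-t_0$. Within each step of the
machine, we measure $t$ and $s$ from the start of that step.

\medskip\noindent{\bf The entrance.}\quad
Near the flat piece, $V=\frac12|y|^2-\frac12|x'|^2$, where $y\in\R^{11}$ is the normal
coordinate. Until $t=-3$, the Gaussian (\ref{gauss}) for this quadratic potential
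stays in that region, up to tails smaller than any power of $\hbar$. So it
approximates the solution within $o(1)$.

This Gaussian is a product. It is the ground state in $y$, and it evolves freely
in $w$. In $x'$, its center at time $t$ is $e^te(z_0)$, and so is its momentum. After
an elapsed time $t'$ we have $A=\cosh t'+i\sinh t'$ and $B=\overline A$. Removing the
factor $e^{i|x'|^2/2\hbar}$ leaves a Gaussian with exponent
\[
-\frac{(B/A+i)\,|x'-e^te(z_0)|^2}{2\hbar},\qquad B/A+i=2e^{-2t'}\bigl(1+O(e^{-2t'})\bigr).
\]
At $t=-3$ its width is comparable to $\rho^{-2}\hbar^{1/2}=2^{-b}\rho^4$. We cut it off at
$T$ times this width. Up to $o(1)$ and a constant phase, the solution is then $\Psi[u]$, where
$u$ is the product of a Gaussian in $w$ and a function $\mathsf u(s-t,z)$.

We call $\mathsf u$ the {\em carrier}. It has norm $1+o(1)$, it is supported at distance
$\lesssim\rho^4$ from $(0,z_0)$, and $\|\mathsf u\|_{H^r}\lesssim\rho^{-4r}$ for $r=1,2$.
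Let $\mathsf u_i$ be its push-forward under the affine maps that the first $i$ steps apply to
the program and the counter. By (\ref{counter}),
\begin{equation}\label{carrier}
\|\mathsf u_i\|_{H^r}\lesssim\rho^{-5r},\qquad r=1,2.
\end{equation}
On its support, the counter is at distance $\lesssim\rho^3$ from its intended value, and
the other coordinates are at distance $\lesssim\rho^4$ from theirs. In particular, all points of
the support execute the intended program.

\medskip\noindent{\bf The scales.}\quad
In preparation and dispersion we use the variable $q=w/\lambda_i$ during step $i$, where
$\lambda_{i+1}=\mu_i\lambda_i$. We normalize by requiring $\lambda_i=\ell$ at the end of the
preparation and at both ends of each dispersion. Let $f_t(q)$ solve
\begin{equation}\label{free}
\partial_tf_t=\frac{i\hbar}{2\kappa(t)^2\lambda_i^2}\,\partial_q^2f_t.
\end{equation}
Since $\int_0^1\kappa^{-2}=(1+5\mu^{-2})/6$, a dispersion applies
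$\exp(i\hbar\tau_*\ell^{-2}\partial_q^2/2)$, where
\[
\tau_*=\sum_i(\ell/\lambda_i)^2\,(1+5\mu_i^{-2})/6.
\]
This is an explicit rational number. It is independent of $\ell$ and comparable to $\rho^{-6}$.
We choose
\[
\ell=(\hbar\tau_*)^{1/2},\qquad \nu=\rho^{-3}\ell.
\]
Then $\nu$ is comparable to $2^{-b}$, and each dispersion applies exactly
$\mathsf D=e^{i\partial_q^2/2}$. At all steps, $\hbar^{1/2}\lesssim\lambda_i\lesssim\rho^3$.

In the variable $q$, the initial Gaussian in $w$ is $g_{L_0}$, where
$L_0=2^m\rho^{-3}\tau_*^{-1/2}$ is comparable to $2^m$. By the end of the preparation
it has evolved freely for a time $L_0^2\tau'$, with an explicit rational
$\tau'=t_0+O(1)$. Up to a constant phase, it has become
\[
f_0=e^{i\zeta q^2}g_L,\qquad L^2=L_0^2(1+\tau'^2),\qquad \zeta=\tau'/(2L^2).
\]
For large $m$ we have $2^m\le L\le2^{2m}$. Define
\[
F_1^*=F_1-(\zeta+\tfrac12)q^2,\qquad F_j^*=F_j-q^2\ \ (j\ge2),\qquad
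f_j=\mathsf De^{iF_j^*}f_{j-1}.
\]
Up to a constant phase, $\cF=e^{-iq^2/2}\,\mathsf D\,e^{-iq^2/2}$. Hence
$|f_k|=|f_{\rm out}|$.

Let $|||f|||=\sum_{r+r'\le4}\|q^r\partial_q^{r'}f\|$. Multiplication by $e^{iF_j^*}$
increases this norm by a factor at most $C2^{4m}$. Free evolution for a time at most 1 increases it by a factor at
most $C$. So
\begin{equation}\label{ideal}
|||f_j|||\le2^{Cm^2}.
\end{equation}
In the same way, $|||f_t|||\lesssim1$ throughout the preparation and the dispersions.

We now specify the circuits. Let $q_*$ be the midpoint of the cell found in a reading,
divided by $\nu$. In the $j$th reading, we choose $0\le l<10^4m$ so that $l\theta$ is within
$\theta$ of $F_j^*(q_*)$ modulo $2\pi$. At the end, we apply the test to an
approximation of $q_*$. This needs only $O(b)$ digits of $\nu$ and $\zeta$, which we write
into the program. So the length of the program is as claimed, and the instance is
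computable in polynomial time.

\medskip
The function $\Psi[u]$ will be an approximate solution on each of a sequence of time
intervals. On each one we verify, for $D,D'\in\mathcal D$,
\begin{equation}\label{goal}
\|\mathcal Mu\|\lesssim\rho,\quad \|wu\|\lesssim\rho,\quad \|Du\|\lesssim\rho^{-5},\quad
\|w^2Du\|\lesssim\rho,\quad \|DD'u\|\lesssim\rho^{-10}.
\end{equation}
Since $\hbar^{1/2}\le\rho^6$, the bound in Lemma \ref{reduce} is then $\lesssim\rho$. The total
time is $\lesssim1$. By Duhamel's formula, these residuals contribute $o(1)$ to the final
error. Between intervals we change $u$ slightly. By unitarity and Lemma \ref{reduce}, each
change adds at most $1+o(1)$ times its norm to the error.

\medskip\noindent{\bf Preparation and dispersion.}\quad
Let $\chi_0$ be a fixed cutoff equal to 1 near 0. During step $i$, take
\[
u=\mathsf u_i(s-t,z)\,\lambda_i^{-1/2}\,\chi_0(\rho q)\,f_t(q),\qquad q=w/\lambda_i,
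\]
with $f_t$ given by (\ref{free}). We use the same formula in the entrance ribbon for
$-3\le t\le0$. These formulas match under $\Lambda$. Inserting or removing $\chi_0$ changes $u$
by $\lesssim\rho$.

In $\mathcal Mu$ only two terms survive. One contains $\kappa(s)^{-2}-\kappa(t)^{-2}$, and
$|s-t|\lesssim\rho^4$. The other contains derivatives of $\chi_0(\rho q)$. Since
$\hbar/\lambda_i^2\lesssim1$, both are $\lesssim\rho$. Next, $w\partial_w=q\partial_q$ and
$w^2=\lambda_i^2q^2$, with $\lambda_i^2\lesssim\rho^6$. So the rest of (\ref{goal}) follows from
(\ref{carrier}) and $|||f_t|||\lesssim1$.

\medskip\noindent{\bf Reading.}\quad
Choose $0\le\chi(q)\le1$ that vanishes unless $|\nu q|\le1/2$ and $\nu q$ is at least
$2^{-5b}$ away from the endpoints of the cells. We require $\chi=1$ when $|\nu q|\le1/4$ and this
distance is at least $2^{1-5b}$. We can arrange $\|\chi\|_{C^2}\lesssim1$. The set in
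$|\nu q|\le1/4$ where $\chi\ne1$ has measure $O(2^{-b})$. By (\ref{ideal}), which bounds both
$\|f_j\|_\infty$ and $\|qf_j\|$,
\begin{equation}\label{cut}
\|(1-\chi)f_j\|\le C\,2^{Cm^2-b/2}.
\end{equation}

We start the $j$th reading from $\mathsf u_i\,\ell^{-1/2}(\chi f_{j-1})(w/\ell)$. On the
support of this function $v\lesssim\rho^4$, so $|v^*-\nu q|\lesssim\rho$. Thus $v^*$ lies
in the same cell as $\nu q$, and Lemma \ref{reading} applies. The data coordinates stay
at distance $\lesssim\rho^4$ from their intended values, so they select the intended branches of $\Lambda$.

During each step we translate the function in $s$, and at the end of the step we push it
forward by $\Lambda$. On the ribbon of an effective kick we also multiply it by
$e^{i\theta\beta(t)}$. This defines $u$.

A single instruction multiplies the $H^1$ and $H^2$ norms by at most a constant. The
operation \op{double} does not increase them, and the counter obeys (\ref{counter}). In
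part (d), the maps of $(\xi,\xi',v,w)$ retrace those of parts (a)--(c), and the phases are
locally constant. Hence $\|u\|_{H^r}\lesssim\rho^{-5r}$ for $r=1,2$ throughout. Also
$|w|\lesssim\rho^3$ on the support. Finally,
\[
\mathcal Mu=-\tfrac{i\hbar}2\partial_w^2u
+i\bigl(\theta\beta'(t)-\hbar^{-1}\gamma^4\beta'(s)\bigr)u,
\]
where the second term is present only for effective kicks. The first term is
$\lesssim\rho^2$. On the support, $\gamma$ differs from $(\hbar\theta)^{1/4}$ by a relative error
$\lesssim\rho$, and $|s-t|\lesssim\rho^4$. So the second term is $\lesssim\rho$, and (\ref{goal}) holds.

At the end of the reading, $(\xi,\xi',v,w)$ is restored exactly. So $u$ is again the product
of the carrier and a function of $q$, namely $e^{il\theta}\chi f_{j-1}$. In the variable $q$, the
cells have length $O(2^{-2b})$, and $|F_j^{*\prime}|\le C2^b$ on the support of $\chi$. We replace
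this function by $e^{iF_j^*}f_{j-1}$, at a cost of $\theta+C2^{-b}$ plus the quantity
(\ref{cut}). The next dispersion turns it into $f_j$.

\medskip\noindent{\bf Proof of Theorems \ref{factor} and \ref{hard}:}\quad
The last part of the program is treated like the first half of a reading. Adding all the
errors, we find that the final solution is within $k\theta+o(1)<10^{-3}$ of $\Psi[u]$, up to a
constant phase. Here $u$ is the push-forward of the product of the carrier and $\chi f_k$.

Suppose the experiment yields a bit. Since $|f_k|=|f_{\rm out}|$ and $L\ge2^m$, the data cell
$b_0$ holds this bit on a part of $u$ of mass at least $0.99-o(1)$. At the final time the packet is
near $s=0$, where the first coordinate of $E$ is $\xi$. Moreover, $\xi$ is within $o(1)$ of
$b_0+[0,1/7]$, and $G$ is concentrated at $r=o(1)$. So $\beta(x_1)=b_0$ outside a set of mass
$o(1)$. Therefore $\mathcal O$ is within $0.02$ of the bit.

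For the experiments of Lemma \ref{shorexp}, we have $k=1$, so the final time is at most $2n$ by
(\ref{time}). This proves Theorem \ref{factor}. For those of Lemma \ref{bqpexp}, we have
$k\le m\le n^{1/I}$. The final time is at most $n^{1+\epsilon}$ if $I>1/\epsilon$ and $m$ is large.
Since $n$ is polynomial in $m$, this proves Theorem \ref{hard}.\ep

\section{Analytic Potentials}\label{ansec}

\noindent{\bf Proof of Theorem \ref{analytic}}:\quad
Periodize the potential of Section \ref{potsec}, with a large integer period $R$ in each
coordinate. The proof in Section \ref{propsec} uses the form of $V$ only near $N_c$, so it still applies.
The Fourier coefficients satisfy $|\hat V_k|\le Ce^{-c|k|^{1/2}}$. They are computable in
polynomial time by the trapezoidal rule. Define
\[
V_1(x,\lambda)=\sum_{k\in\Z^{21}}\frac{\hat V_k\,e^{2\pi ik\cdot x/R}}{1+e^{|k|-\lambda}},
\qquad (x,\lambda)\in\R^{21}\times\R.
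\]
For $|\mathrm{Im}\,\lambda|\le1$, the reciprocal of the denominator is bounded by
$C\min(1,e^{\mathrm{Re}\,\lambda-|k|})$. This shows that $V_1$ is of Gevrey class 2, uniformly on
$\R^{22}$, and hence admissible. If $|\mathrm{Im}\,x_j|\le\delta$, the exponential in the numerator is at most
$e^{\tau|k|}$, where $\tau<1$ for small $\delta$. So $V_1$ is analytic in the strip, and is bounded there by
$Me^{\tau|\lambda|}$.

For $\lambda>0$, we have $|V_1(x,\lambda)-V(x)|\le Ce^{-c\lambda^{1/2}}$. We start the new
coordinate in the coherent state with position $n^3/2$ and momentum 0. Consider the product of
its free evolution with the solution for $V$. For polynomially long times, its norm in
$\lambda<n^3/4$ is smaller than any power of $\hbar$. For $\lambda\ge n^3/4$, so is $V_1-V$. By
Duhamel's formula, the product is within $o(1)$ of the solution for $V_1$. Hence $\mathcal O(t)$
changes by $o(1)$, and both reductions remain valid.\ep

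\end{document}
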